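\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.00in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=green!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\loss}{\operatorname{loss}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Work-Efficient Parallel Derandomization with One Prime:\\ A Short Proof for MIS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [FOCS'25] proved that a maximal independent set of an $n$-node $m$-edge graph can be computed deterministically with $(m+n)\poly(\log\log n)$ work and $\poly(\log n)$ depth. Two papers of 2026 reduced the work to $O(m+n)$. The simpler one, by Hutton and Melrod, uses a derandomized recursive bisection to split the nodes into a few parts with few internal edges, and then runs a classical algorithm on each part in turn.

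We show that the parts can be the residue classes of the node identifiers modulo one small prime. A suitable prime exists because a positive integer below $n$ has at most $\log n$ prime factors, and a binary search with the sieve of Eratosthenes finds it. This proves the theorem of Ghaffari and Grunau, with $O((m+n)\log\log n)$ work, in about a page. A short addition gives $O(m+n)$ work.
\end{abstract}

{\hypersetup{linkcolor=blue}\tableofcontents}
\newpage

\section{Introduction and Related Work}
A sequential greedy scan finds a maximal independent set (MIS) in linear time. For decades, deterministic algorithms of polylogarithmic depth spent at least a logarithmic factor more work, until Ghaffari and Grunau~\cite{GG25} brought this overhead down to $\poly(\log\log n)$. This paper gives a short proof of their theorem. Beyond what was known in the 1980s, all that we have to derandomize is the choice of one prime with $O(\log\log n)$ bits. We begin with the model and the earlier proofs.

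\subsection{Context}
\paragraph{Parallel Model} The \emph{work} of an algorithm counts all of its operations, and its \emph{depth} counts those on a longest chain of dependencies~\cite{JaJa92}. The processors share a memory of $\Theta(\log n)$-bit words, on which arithmetic has unit cost. We use concurrent reads but no concurrent writes. The model of~\cite{GG25} allows both.

\paragraph{State of the Art} The first deterministic MIS algorithms of polylogarithmic depth had a polynomial work overhead~\cite{KW85,Lub86,ABI86}. Goldberg and Spencer~\cite{GS89}, Luby~\cite{Lub93}, and Han~\cite{Han96} made the overhead polylogarithmic, with Han reaching $O((m+n)\log n)$ work. Ghaffari and Grunau~\cite{GG25} obtained $(m+n)\poly(\log\log n)$ work by rounding the marking probabilities of Luby's algorithm one factor of two at a time. Their proof combines defective colorings, up to five potential functions at once, and separate treatments of low and high probabilities.

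In 2026, two independent papers reached $O(m+n)$ work. Ghaffari and Jiang~\cite{GJ26} refine the rounding framework and apply it to further problems. Hutton and Melrod~\cite{HM26} take a much shorter route. Theirs is the simplest proof we know, and it is the starting point of ours.

\paragraph{The Proof of Hutton and Melrod} They observe that it suffices to partition the nodes into $\poly(\log n)$ parts that together induce only $m/\poly(\log n)$ edges. The parts can then be handled in turn by a classical algorithm, whose overhead has become affordable. Most of their proof goes into the partition, which has two layers.

First, following Han~\cite{Han95}, they solve Luby's bit pair benefit problem in linear work. The edges are sorted by the highest bit in which their endpoints differ, and the seed of a pairwise independent space is fixed bit by bit. This gives a cut containing at least half of the edges. Second, they apply such cuts recursively to induced subgraphs, for $\Theta(\log\log n)$ levels. To make the work decay from level to level, the recursion maintains lists of active and isolated nodes for each part and reorders the adjacency arrays.

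\subsection{Our Results}
We keep the reduction of Hutton and Melrod and replace both layers of their partition by one lemma (Lemma~\ref{lem:modulus}). Our partition is described by a single integer. Finding it involves no pairwise independent space, no sorting, and no recursion on subgraphs. The outcome is the main theorem of Ghaffari and Grunau~\cite[Theorem~1.1]{GG25}, with the factor $\log\log n$ appearing only to the first power.

\begin{restatable}{theorem}{mis}\textnormal{(\textbf{MIS Algorithm})}\label{thm:mis}
A maximal independent set of any graph with $n$ nodes and $m$ edges can be computed deterministically in $O((m+n)\log\log n)$ work and $\poly(\log n)$ depth.
\end{restatable}

Keeping several counters in one word removes the remaining factor, and so recovers the bound of~\cite{HM26,GJ26} as well.

\begin{restatable}{theorem}{linearmis}\textnormal{(\textbf{Linear-Work MIS Algorithm})}\label{thm:linear}
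A maximal independent set of any graph with $n$ nodes and $m$ edges can be computed deterministically in $O(m+n)$ work and $\poly(\log n)$ depth.
\end{restatable}

\paragraph{A note on the scope} The contribution is the proof; the bounds are known. The simplicity costs some depth: for the same bound on the induced edges, we use more parts than~\cite{HM26}, by a factor of $O(\log n\log\log n)$. We treat only MIS. Ghaffari and Grunau also prove a theorem on maximal matching, where linear work was available earlier~\cite{Kel94,Han95}, and one on hitting sets, which drives their rounding approach. We neither use nor reprove these two.

\subsection{Our Technique in a Nutshell}
\paragraph{Warm up---A Random Prime} Number the nodes from $1$ to $n$ and group them by their residues modulo a prime $p$. An edge $\{u,v\}$ falls inside a group exactly when $p$ divides $|u-v|$, and this happens for at most $\log n$ primes. Hence, for a random one among $K$ primes, at most $m\log n/K$ edges are expected to fall inside the groups. With $K\approx\log^5 n$, these edges are few enough for an algorithm with overhead $\log^4 n$, and the groups are few enough to be visited one at a time.

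\paragraph{Finding the Prime} Testing the $K$ primes separately would cost $Km$ work. But a whole set of primes can be tested for the price of one. A sieve tabulates how many primes of the set divide each number up to $n$, and then each edge makes one lookup. A binary search over the primes needs only $O(\log K)=O(\log\log n)$ such tests.

\paragraph{Related Work in Hashing and Derandomization} Reducing modulo a prime that divides few differences is a classical idea, used in the hashing of Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84} and the fingerprints of Karp and Rabin~\cite{KR87}. Binary search in a sample space is the method of conditional expectations, as used by Luby~\cite{Lub93}; our space has only $\poly(\log n)$ points. Packing counters into a word is also standard, and appears in~\cite{GJ26}. The step we add is to combine the prime modulus with the sieve, which makes each test of the search take linear work.

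\section{Preliminaries}
\subsection{Notation and graph representation}
Logarithms are to base $2$, and $n$ is assumed to exceed a suitable constant. The graph $G=(V,E)$ is simple and has $V=\{1,\dots,n\}$. As in~\cite{GG25}, each node comes with an array of its neighbors. For $A\subseteq V$, we write $G[A]$ for the induced subgraph, and $N[A]$ for $A$ together with all its neighbors.

The prefix sums of $k$ numbers take $O(k)$ work and $O(\log k)$ depth~\cite{JaJa92}. They let us add up an array, or select and renumber the entries that have a given property. In particular, we can list the edges in $O(m+n)$ work. We can also build $G[A]$ from a list of $A$, with its nodes renumbered from $1$, by filtering the adjacency arrays of $A$. This takes $O(\sum_{v\in A}(1+\deg v))$ work and $O(\log n)$ depth.

\subsection{Two classical facts}
The first fact is Chebyshev's bound that the $j$-th prime is $O(j\log j)$; see~\cite{HW08}. The second is an MIS algorithm with polylogarithmic overhead. Any of those in~\cite{GS89,Lub93,Han96} would serve. So that no MIS algorithm remains a black box, Appendix~\ref{app:baseline} proves the following in half a page.

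\begin{restatable}{lemma}{baselinemis}\textnormal{(\textbf{Baseline Lemma}, Goldberg and Spencer~\cite{GS89})}\label{lem:baseline}
A maximal independent set of any graph with $n\geq 2$ nodes and $m$ edges can be computed deterministically in $O((m+n)\log^4 n)$ work and $O(\log^4 n)$ depth.
\end{restatable}

\section{Choosing the Modulus}
For a prime $p$, let $m_p$ be the number of edges $\{u,v\}\in E$ with $u\equiv v\pmod p$.

\begin{lemma}[\textbf{Modulus Lemma}]\label{lem:modulus}
A prime $p\leq\poly(\log n)$ with $m_p\leq m/\log^4 n$ can be found deterministically in $O((m+n)\log\log n)$ work and $\poly(\log n)$ depth.
\end{lemma}
\begin{proof}
Let $K$ be the least power of two with $K\geq\log^5 n$, and let $P$ consist of the $K$ smallest primes above $K$. These are among the first $2K$ primes, so each is $O(K\log K)$, and trial division finds them in $\poly(\log n)$ steps. For $Q\subseteq P$ and $1\leq d\leq n$, let $\omega_Q(d)$ be the number of primes in $Q$ that divide $d$. Define
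\begin{equation}\label{eq:cost}
\cost(Q):=\sum_{q\in Q}m_q=\sum_{\{u,v\}\in E}\omega_Q(|u-v|).
\end{equation}
Since $d$ has at most $\log d$ prime factors, $\cost(P)\leq m\log n$.

We can evaluate $\cost(Q)$ in $O(m+n)$ work and $\poly(\log n)$ depth. Start from a table of $n$ zeros. For each $q\in Q$ in turn, add $1$ to the entries $q,2q,3q,\dots$ in parallel. This produces the table of $\omega_Q$ with at most $\sum_{q\in Q}n/q\leq n$ additions, because $|Q|\leq K$ and every $q$ exceeds $K$. Then compute the last sum in~\eqref{eq:cost} with one lookup per edge.

Now start with $Q=P$, and repeatedly split $Q$ into two halves and keep the cheaper one. Each step at least halves the cost. After $\log K=O(\log\log n)$ steps, we have $Q=\{p\}$ and
\[
m_p\leq \cost(P)/K\leq m/\log^4 n.\qedhere
\]
\end{proof}

\section{Maximal Independent Set}\label{sec:mis}
We now run the part-by-part loop of Hutton and Melrod~\cite{HM26} on the residue classes. We recall the statement first.

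\mis*
\begin{proof}
Take $p$ from Lemma~\ref{lem:modulus}, and let $V_r=\{v\in V: v\equiv r\pmod p\}$. This is an arithmetic progression, so its nodes can be listed directly. We keep the output $S$ as an array of $n$ bits.

\begin{mdframed}[backgroundcolor=black!10]
Start with $S=\emptyset$. For $r=0,1,\dots,p-1$ in turn:
\begin{enumerate}
\item Let $A_r$ be the set of nodes of $V_r$ that have no neighbor in $S$.
\item Add the isolated nodes of $G[A_r]$ to $S$, and let $H_r$ be the rest of $G[A_r]$.
\item If $H_r$ is not empty, compute an MIS of it by Lemma~\ref{lem:baseline} and add that to $S$.
\end{enumerate}
\end{mdframed}

\paragraph{Correctness} Round $r$ adds a maximal independent set of $G[A_r]$, and no node of $A_r$ has a neighbor in the previous $S$. So $S$ stays independent, and $V_r\subseteq N[S]$ from round $r$ on. At the end, $S$ is therefore maximal.

\paragraph{Work and depth} Steps 1 and 2 scan only the nodes of $V_r$ and their adjacency arrays, so they take $O(m+n)$ work over all rounds. If $H_r$ has $e_r$ edges, then it has at most $2e_r$ nodes, as none is isolated. Thus Step 3 takes $O(e_r\log^4 n)$ work. Since $\sum_r e_r\leq m_p\leq m/\log^4 n$, this is $O(m)$ in total. The loop therefore has $O(m+n)$ work and $O(p\log^4 n)=\poly(\log n)$ depth. Adding the cost of Lemma~\ref{lem:modulus} gives the theorem.
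\end{proof}

\section{Linear Work}
The factor $\log\log n$ above is just the number of steps in the binary search. A search with more branches removes it.

\linearmis*
\begin{proof}
The loop of Section~\ref{sec:mis} has linear work, so it suffices to find $p$ in $O(m+n)$ work. Let $g$ be the largest power of two with $g\leq\sqrt{\log n}$. In the proof of Lemma~\ref{lem:modulus}, split $Q$ into $g$ equal parts $Q_0,Q_1,\dots$ instead of two (into singletons, if $|Q|<g$), and keep the cheapest. The ratio $\cost(Q)/|Q|$ never increases, so the bound on $m_p$ still holds. There are now only $\lceil\log K/\log g\rceil=O(1)$ steps. It remains to evaluate all the values $\cost(Q_i)$ of one step together, in $O(m+n)$ work.

Let $B$ be the least power of two above $g\log n$. Run the sieve once on $Q$, but for a prime of $Q_i$, add $B^i$ instead of $1$. This tabulates
\[
T(d)=\sum_i\omega_{Q_i}(d)\,B^i .
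\]
Cut the list of edges into $\lceil m/g\rceil$ blocks of at most $g$ edges, and add up $T(|u-v|)$ within each block. The coefficient of $B^i$ in such a sum is at most $g\log n<B$. So no carries occur, and digit $i$ of the sum in base $B$ is the contribution of the block to $\cost(Q_i)$. All these numbers have at most $g\log B=O(\log n)$ bits, so each operation on them takes constant work. Finally, extract the $g$ digits of every block sum, and add them over the blocks, separately for each $i$. This takes $O(g\lceil m/g\rceil)=O(m+n)$ work, and the depth remains $\poly(\log n)$.
\end{proof}

\appendix
\section{A proof of the baseline lemma}\label{app:baseline}
The argument below, which merges independent sets in pairs, is due to Goldberg and Spencer~\cite{GS89}. Besides prefix sums, it uses only that $k$ items can be sorted deterministically in $O(k\log k)$ work and $O(\log k)$ depth~\cite{Col88}.

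\baselinemis*
\begin{proof}
Let $L=\lceil\log n\rceil$. We show how to find an independent set $I$ such that $N[I]$ contains at least a $1/(L+1)$ fraction of the remaining nodes. We add $I$ to the output, delete $N[I]$, and repeat. After $O(\log^2 n)$ repetitions no node remains, and the output is an MIS.

\paragraph{Finding $I$} We maintain disjoint independent sets, called classes. Initially there are $2^L$ classes, some possibly empty, and each of the $n'$ remaining nodes is alone in its class. We halve the number of classes $L$ times, as follows. Name the current classes $X_i$ and $Y_i$ for $i\in\mathbb{Z}_k$, and choose the shift $s\in\mathbb{Z}_k$ that minimizes
\[
\loss(s)=\sum_{i\in\mathbb{Z}_k}\bigl|N[X_i]\cap Y_{i+s}\bigr|.
\]
The new classes are the $k$ independent sets $X_i\cup(Y_{i+s}\setminus N[X_i])$. Exactly $\loss(s)$ nodes drop out of the classes; they stay in the graph.

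Among all classes that ever occur, let $I$ be one that maximizes $t=|N[I]|$. In each halving the $Y_j$ are disjoint, so $\sum_s\loss(s)\leq\sum_i|N[X_i]|\leq kt$, and the chosen shift drops at most $t$ nodes. The single class left at the end also has at most $t$ nodes. Hence $n'\leq Lt+t$, as required.

\paragraph{Work and depth} For the current classes, list the pairs $(C,v)$ with $C$ a class and $v\in N[C]$. Scanning the nodes and edges produces at most $n+2m$ pairs, and sorting removes the duplicates. Each pair $(C,v)$ contributes one to $|N[C]|$, and each pair $(X_i,v)$ with $v\in Y_j$ contributes one to $\loss(j-i)$. Sorting and prefix sums give both tallies, and the pairs counted in $\loss(s)$ name the nodes to drop. We also keep a copy of the best class seen so far. One halving thus takes $O((m+n)\log n)$ work and $O(\log n)$ depth, and there are $O(\log^3 n)$ halvings in all.
\end{proof}

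\end{document}
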